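\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{A short construction of mutually orthogonal\\ even cycle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two decompositions of the complete graph $K_n$ into $\ell$-cycles are \emph{orthogonal} if no cycle of one has two edges in common with a cycle of the other. Burgess, Cavenagh and Pike proved that when $\ell\geq 4$ is even and $n\equiv 1\pmod{2\ell}$, there are $\Omega(n/\ell^2)$ mutually orthogonal cyclic decompositions of this kind. We give a short, self-contained proof which uses one construction for all even $\ell$. It also yields the larger bound $(n-1)/(2\ell)$.
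\end{abstract}

\textbf{Keywords and MSC Code:} Orthogonal cycle systems; cyclic cycle systems; difference methods; graph labellings. 05B30

\section{Introduction}
\label{Section:Intro}

An \emph{$\ell$-cycle system of order $n$} is a set of $\ell$-cycles in $K_n$ such that each edge of $K_n$ lies in exactly one of them. Take the vertex set to be $\Z_n$, and write $C+h$ for the cycle obtained by adding $h\in\Z_n$ to each vertex of $C$. A system is \emph{cyclic} if it is closed under these translations; it is then described by a list of \emph{starter cycles}, one from each orbit.

We call two systems \emph{orthogonal} if every cycle of the first meets every cycle of the second in at most one edge. Following~\cite{BCP}, we write $\mu(\ell,n)$ for the largest number of mutually orthogonal $\ell$-cycle systems of order $n$, and $\mu'(\ell,n)$ for the largest number when all of the systems must be cyclic. For instance, the rows below are starter cycles for three mutually orthogonal cyclic $6$-cycle systems of order $37$.
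\[
\begin{array}{llll}
\cF_0: & (0,1,-3,22,-6,18), & (0,2,-3,23,-6,16), & (0,3,-3,24,-6,14);\\
\cF_1: & (0,1,-4,21,-8,16), & (0,2,-4,22,-8,14), & (0,3,-1,26,-2,18);\\
\cF_2: & (0,1,-5,20,-10,14), & (0,2,-2,24,-4,18), & (0,3,-2,25,-4,16).
\end{array}
\]

Orthogonal pairs of cyclic systems can be obtained from the Heffter arrays of Archdeacon~\cite{A}. K\"u\c{c}\"uk\c{c}if\c{c}i and Yaz{\i}c{\i}~\cite{KY} found orthogonal pairs, not necessarily cyclic, for $5\leq\ell\leq 9$ and all admissible $n>\ell$. A theorem of Caro and Yuster~\cite{CY} implies that, for fixed $\ell$, the number $\mu(\ell,n)$ tends to infinity as $n$ runs through the admissible orders. For even $\ell$, Burgess, Cavenagh and Pike gave the following explicit bound.

\begin{theorem}[\cite{BCP}]\label{OldTheorem}
Let $\ell\geq 4$ be even and let $n=2\ell N+1$. Then
\[
\mu(\ell,n)\geq\mu'(\ell,n)\geq
\begin{cases}
N/(4\ell-2)-1, & \text{if } \ell\equiv 0\pmod 4,\\
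N/(24\ell-18)-1, & \text{if } \ell\equiv 2\pmod 4.
\end{cases}
\]
\end{theorem}

Their proof has separate constructions for $\ell=4$, for the other multiples of $4$, and for $\ell\equiv 2\pmod 4$. The last two rely on the balanced sets of~\cite{BMT}, and are arranged so that starter cycles from different systems, with one kind of exception, share at most one difference. When $\ell\equiv 2\pmod 4$, checking this takes a long case analysis. Later, Buratti and Pasotti~\cite{BP1,BP2} used Heffter spaces over finite fields to obtain a lower bound on $\mu(\ell,n)$ of order $N/\ell^3$ when $n=2\ell N+1$ is a prime power and $N$ is odd. This covers odd $\ell$, but for even $\ell$ it is weaker than Theorem~\ref{OldTheorem}, of which we know no other proof.

We prove the following, which immediately implies Theorem~\ref{OldTheorem}.

\begin{theorem}\label{MainTheorem}
Let $\ell\geq 4$ be even and let $n=2\ell N+1$, where $N$ is a positive integer. Then
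\[
\mu(\ell,n)\geq\mu'(\ell,n)\geq N.
\]
\end{theorem}

The simplification comes from allowing starter cycles to share many differences. We place one cycle in each cell of an $N\times N$ array. Its edges are alternately red and blue. The difference of a red edge identifies the row, and the difference of a blue edge identifies the column. Two edges of the same colour identify the diagonal, through their relative position in $\Z_n$. So any two edges identify the cell, and the $N$ broken diagonals give $N$ mutually orthogonal systems.

Three ingredients have precedents in~\cite{BCP}: starter cycles are indexed by pairs and grouped by a $1$-factorization (there for $\ell=4$); vertices are spaced by an amount that varies with the system; and the relative position of two edges is used to prove orthogonality (there only in the exceptional case mentioned above). Labelling a bipartite graph so that one part lies below the other goes back to the $\alpha$-labellings of Rosa~\cite{Rosa}; see also the ordered labellings of El-Zanati, Vanden Eynden and Punnim~\cite{EVP}. No result from these papers is needed in the proof.

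Section~\ref{Section:Prelim} sets up the differences and a coloured cycle. Theorem~\ref{MainTheorem} is proved in Section~\ref{Section:2k}, and Section~\ref{Section:Conclusion} compares it with the known upper bound.

\section{Notation and a preliminary lemma}
\label{Section:Prelim}

Throughout, $\ell=2k$ with $k\geq 2$, so that $n=4kN+1$, and $[a,b]$ denotes the set of integers from $a$ to $b$. For $j\in[0,k-1]$, let $s_j=1$ if $j\in\{0,k-1\}$ and $s_j=2$ otherwise, and put
\[
A_j=\{4jN+s_jz\mid z\in[1,2N]\}\subseteq[4jN+1,\,4(j+1)N].
\]
These $k$ arithmetic progressions are pairwise disjoint. Let $A$ be their union.

\begin{lemma}\label{HalfSet}
For each $d\in[1,n-1]$, exactly one of $d$ and $n-d$ belongs to $A$.
\end{lemma}

\begin{proof}
Write $d=4jN+r$ with $j\in[0,k-1]$ and $r\in[1,4N]$. Then
\[
n-d=4(k-1-j)N+(4N+1-r),
\]
and $s_{k-1-j}=s_j$. Exactly one of $r$ and $4N+1-r$ is at most $2N$, which settles the case $s_j=1$. Exactly one of them is even, which settles the case $s_j=2$.
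\end{proof}

Hence each edge of $K_n$ can be written in exactly one way as $\{v,v+d\}$ with $v\in\Z_n$ and $d\in A$. We call $v$ the \emph{tail} of the edge and $d$ its \emph{difference}.

Next, let $L$ be the $2k$-cycle on vertices $U_0,\dots,U_{k-1},W_0,\dots,W_{k-1}$ formed from the two $k$-vertex paths $U_0W_1U_2W_3\cdots$ and $W_0U_1W_2U_3\cdots$ by adding the edges $U_0W_0$ and $U_{k-1}W_{k-1}$; see Figure~\ref{Figure:L}. Colour its edges alternately red and blue, with $U_0W_0$ red. Let $U_{\rho(j)}W_j$ be the red edge at $W_j$, and let $U_{\beta(j)}W_j$ be the blue one.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.8,yscale=1.2]
\foreach \p/\q in {0/0,1/2,3/4,4/3,2/1}
  {\draw[red,thick] (\p,0)--(\q,1);}
\foreach \p/\q in {1/0,3/2,4/4,2/3,0/1}
  {\draw[blue,thick,dashed] (\p,0)--(\q,1);}
\foreach \j in {0,...,4}{
  \node[circle,fill,inner sep=1.5pt,label=below:{$U_{\j}$}] at (\j,0) {};
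  \node[circle,fill,inner sep=1.5pt,label=above:{$W_{\j}$}] at (\j,1) {};
}
\end{tikzpicture}
\caption{The cycle $L$ for $k=5$. Red edges are solid and blue edges are dashed.}
\label{Figure:L}
\end{figure}

The two neighbours of $W_j$ have consecutive indices if $j\in\{0,k-1\}$, and have indices $j-1$ and $j+1$ otherwise. Thus $|\beta(j)-\rho(j)|=s_j$. We may therefore list $A_j$, in increasing or decreasing order, as $a_j(1),\dots,a_j(2N)$ so that
\begin{equation}\label{Step}
a_j(y)-a_j(x)=(\beta(j)-\rho(j))(y-x)\qquad\text{for all }x,y\in[1,2N].
\end{equation}

\section{Orthogonal sets of $2k$-cycle systems}
\label{Section:2k}

Let $x\in[1,N]$ and $y\in[N+1,2N]$, and put $g=y-x\in[1,2N-1]$. For $j\in[0,k-1]$, label the vertices $U_j$ and $W_j$ of $L$ with the integers
\begin{equation}\label{Labels}
u_j=-jg\qquad\text{and}\qquad w_j=u_{\rho(j)}+a_j(x)=u_{\beta(j)}+a_j(y),
\end{equation}
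respectively. The two expressions for $w_j$ agree by~\eqref{Step}.

\begin{lemma}\label{IsCycle}
The $2k$ labels in \eqref{Labels} are distinct modulo $n$.
\end{lemma}

\begin{proof}
By~\eqref{Labels}, we have $w_j-u_p\in A_j$ whenever $U_pW_j$ is an edge of $L$. For $j\in[0,k-2]$, the edges $U_{j+1}W_j$ and $U_jW_{j+1}$ give
\[
w_j\leq u_{j+1}+4(j+1)N<u_j+4(j+1)N<w_{j+1}.
\]
The edges $U_0W_0$ and $U_{k-1}W_{k-1}$ give $u_0<w_0$ and $w_{k-1}<u_{k-1}+n$. Therefore
\[
u_{k-1}<\dots<u_1<u_0<w_0<w_1<\dots<w_{k-1}<u_{k-1}+n.\qedhere
\]
\end{proof}

Reducing the labels modulo $n$ thus gives a copy of $L$ in $K_n$, which we denote by $C(x,y)$. In the translate $C(x,y)+h$, the edge corresponding to $U_pW_j$ has tail $h-pg$. Its difference is $a_j(x)$ if it is red and $a_j(y)$ if it is blue.

\begin{lemma}\label{TwoEdges}
If $C(x,y)+h$ and $C(x',y')+h'$ have two edges in common, then $(x,y)=(x',y')$.
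\end{lemma}

\begin{proof}
Put $g=y-x$ and $g'=y'-x'$. The difference of a common edge equals $a_j(z)$ for a unique pair $(j,z)$. If $z\leq N$, the edge is red in both cycles and $x=z=x'$. Otherwise it is blue in both and $y=z=y'$. So we are done if there are common edges of both colours.

Suppose instead that there are two common edges of the same colour. Then $x=x'$ or $y=y'$, and it suffices to prove that $g=g'$. An edge of $L$ is determined by its colour and its end $W_j$, so each common edge corresponds to the same edge of $L$ in both cycles. Let these two edges of $L$ contain $U_p$ and $U_q$. Edges of the same colour are disjoint, so $p\neq q$. Comparing tails gives
\[
h-pg\equiv h'-pg'\quad\text{and}\quad h-qg\equiv h'-qg'\pmod n.
\]
Hence $n$ divides $(p-q)(g-g')$. This integer has absolute value less than $k\cdot 2N<n$, so it is zero, and $g=g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
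For $t\in[0,N-1]$, let $\cF_t$ consist of all translates of the $N$ cycles
\[
C(x,y),\qquad x\in[1,N],\quad y\in[N+1,2N],\quad y-x\equiv t\pmod N.
\]
Each $z\in[1,2N]$ occurs in exactly one of these pairs $(x,y)$. So each element $a_j(z)$ of $A$ is the difference of exactly one edge of exactly one of the $N$ cycles. The $n$ translates of that edge are the $n$ edges of $K_n$ with this difference, each obtained once. Thus $\cF_t$ is a cyclic $\ell$-cycle system of order $n$. Distinct values of $t$ use disjoint sets of pairs, so $\cF_0,\dots,\cF_{N-1}$ are mutually orthogonal by Lemma~\ref{TwoEdges}. Hence $\mu(\ell,n)\geq\mu'(\ell,n)\geq N$.
\end{proof}

To illustrate, take $\ell=6$ and $N=3$, so that $n=37$. Then $L=(U_0,W_0,U_1,W_2,U_2,W_1)$, and
\[
a_0(z)=z,\qquad a_1(z)=26-2z,\qquad a_2(z)=24+z.
\]
The starter cycles are
\[
C(x,y)=(0,\;x,\;-g,\;24+x-g,\;-2g,\;26-2y),
\]
and they give the three systems listed in Section~\ref{Section:Intro}. The cycles $C(1,4)\in\cF_0$ and $C(1,5)\in\cF_1$ share the three differences $1$, $25$ and $24$. However, the corresponding tails are $0,-3,-6$ in the first cycle and $0,-4,-8$ in the second, so no translation matches up two of these edges at once.

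\section{Concluding remarks}
\label{Section:Conclusion}

It is shown in~\cite{BCP} that $\mu'(\ell,n)\leq n-3$ for $n\geq 4$. Together with Theorem~\ref{MainTheorem}, this determines $\mu'(\ell,n)$ to within a factor of $2\ell$ when $\ell\geq 4$ is even and $n\equiv 1\pmod{2\ell}$. Theorem~\ref{OldTheorem} left a factor of order $\ell^2$.

Our bound is not sharp in general. The special construction for $\ell=4$ in~\cite{BCP} gives $\mu'(4,8N+1)\geq 4N$ for $N\geq 2$, and the computations there show that $\mu'(6,13)=5$ and $\mu'(8,17)=8$, although $N=1$ in both cases. This suggests that the remaining dependence on $\ell$ might be removable.

\begin{question}
Is there an absolute constant $c>0$ such that $\mu'(\ell,n)\geq cn$ for all even $\ell\geq 4$ and all $n>1$ with $n\equiv 1\pmod{2\ell}$?
\end{question}

\end{document}
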